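\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Tr}{{\rm Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Rational Isotropic Subspaces for Systems of Alternating Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\omega_1,\ldots,\omega_k$ be alternating bilinear forms on $K^n$,
where $K$ is a field. A subspace is called ``isotropic'' if all $k$
forms vanish identically on it. We write $d(K,n,k)$ for the largest
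integer $m$ such that every system of $k$ forms on $K^n$ has an
isotropic subspace of dimension $m$. Our subject is the value of
$d(\Q,n,k)$, and the related question of how small the abelian
subgroups of a torsion-free nilpotent group can be.

For a single form one has $d(K,n,1)=\lceil n/2\rceil$ over every field.
For several forms one may build an isotropic subspace one vector at a
time, and this leads to the bound
\begin{equation}\label{greedy}
d(K,n,k)\ge\left\lceil\frac{n}{k+1}\right\rceil.
\end{equation}
In the other direction Buhler, Gupta and Harris \cite{BGH} proved that
\begin{equation}\label{bgh}
d(K,n,k)\le\left\lfloor\frac{2n+k}{k+2}\right\rfloor
\end{equation}
when $k\ge 2$ and the characteristic is not 2, and that equality holds
if $K$ is algebraically closed. A counting argument over finite fields
had been given earlier by Ol'shanskii \cite{ol}. When $k$ and $n/k$ are
large the two bounds differ by a factor close to 2, and the problem is
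to decide where the truth lies for $K=\Q$.

It is known that (\ref{bgh}) can be strict. For example the quaternions
show that $d(\R,4,3)=1$, although $d(\C,4,3)=2$. Systems with no
isotropic subspace of dimension 2 were studied by Gow and Quinlan
\cite{GQ}. If $L/K$ is cyclic of degree $k$, with group generated by
$\sigma$, then
\begin{equation}\label{cyc}
x\sigma(y)-y\sigma(x)\qquad(x,y\in L)
\end{equation}
vanishes only when $x$ and $y$ are linearly dependent over $K$, so that
$d(\Q,k,k)=1$. One cannot pass to larger $n$ by adding copies of this
example with arbitrary coefficients. Thus the difference of two copies
vanishes on the diagonal of $L\oplus L$, which has dimension $k$. We
know of no earlier work which improves on the main term of (\ref{bgh})
over $\Q$ when $k$ and $n/k$ are both large.

The same factor of 2 appears in group theory. Suppose that $G$ is a
finitely generated nilpotent group of Hirsch length $h$, whose abelian
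subgroups have rank at most $r$. Milentyeva \cite{mil1}, \cite{mil2}
showed that $h$ can be as large as $r^2/8+O(r)$, using systems of the
strength given by (\ref{bgh}). On the other hand one always has
$h\le r(r+1)/2$, and $h\le r^2/4+r$ if $G$ has class two. Thus even in
class two the constant was known only to lie between $1/8$ and $1/4$.

Our main theorem shows that over $\Q$ it is the elementary bound
(\ref{greedy}) which is essentially correct.

\begin{theorem}\label{main}
Let $K$ be a number field with a real embedding, and let $n$ and $k$ be
positive integers. If $k$ is even then
\[d(K,n,k)=\left\lceil\frac{n}{k}\right\rceil.\]
If $k$ is odd then
\[\left\lceil\frac{n}{k+1}\right\rceil\le d(K,n,k)
\le\left\lceil\frac{n}{k}\right\rceil,\]
and the lower bound is attained for $k=1$ and $k=3$.
\end{theorem}

One may instead fix $n>j\ge 1$ and ask how many forms are needed to
exclude isotropic subspaces of dimension $j+1$. This is a linear
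analogue of Tur\'{a}n's problem for graphs, see Qiao \cite{qiao}. By
the theorem the answer over $K$ is either $\lceil n/j\rceil$ or
$\lceil n/j\rceil-1$, and is the former whenever $\lceil n/j\rceil$ is
odd. Over $\C$ one needs about twice as many forms when $j$ and $n/j$
are large.

For groups we obtain the following result.

\begin{theorem}\label{groups}
Let $h$ be a positive integer.
\begin{enumerate}
\item[(i)] There is a finitely generated torsion-free nilpotent group,
of class at most two and Hirsch length $h$, in which every abelian
subgroup has rank at most $\lceil 2\sqrt{h}\,\rceil-1$.
\item[(ii)] Every metabelian polycyclic group of Hirsch length $h$ has
an abelian subgroup of rank at least $\lceil 2\sqrt{h+1}\,\rceil-2$.
\end{enumerate}
\end{theorem}

The new assertion is (i), which replaces the earlier $\sqrt{8h}+O(1)$
by $2\sqrt{h}$. Part (ii) is a routine consequence of Schur's theorem
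on commuting matrices. The two bounds differ by at most 1, and they
agree when $h=m^2$ or $h=m(m+1)$. In particular the constant discussed
above is $1/4$, both for groups of class two and for metabelian groups.

Three matters are left undecided. We do not find the exact value of
$d(\Q,n,k)$ for odd $k\ge 5$, except when the two bounds of Theorem
\ref{main} coincide. We obtain no new upper bound over totally
imaginary fields. Finally, for nilpotent groups of arbitrary derived
length we raise the lower bound for the constant from $1/8$ to $1/4$,
but we prove no matching upper bound.

The systems which we construct are far from satisfying the Hasse
principle. We shall see at the end of the paper that, when $k$ and
$n/k$ are large, they have isotropic subspaces of dimension about $n/2$
over every completion of $\Q$.

The plan of the proof is to use a sum of copies of (\ref{cyc}) in which
$L$ lies in a dihedral extension $M$ of $K$, and $\sigma$ acts on $L$ as
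complex conjugation. The system is then the imaginary part of a positive
definite Hermitian form. Given a basis for an isotropic subspace we
examine the linear relations which it satisfies over $M$. These are
preserved by one reflection in the Galois group because the vectors are
defined over $L$, and by a second reflection because of positivity. The
two reflections generate the group. Hence the relations descend to $K$,
where there are none.

A word is needed about conventions. All dimensions are those of vector
spaces, and the rank of an abelian group is its torsion-free rank. The
forms in a system are not required to be linearly independent. An
alternating $K$-bilinear map with values in a space of dimension $k$
will be regarded as a system of $k$ forms, by taking coordinates. Since
a system may be restricted to a subspace, $d(K,n,k)$ is a
non-decreasing function of $n$.

\section{Elementary Considerations}

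In this section we produce isotropic subspaces and abelian subgroups.
For even $k$ one can save a dimension at each step of the argument
leading to (\ref{greedy}), because an alternating form in an odd number
of variables is degenerate. For subspaces of dimension 2 the role of
parity is already visible in \cite{GQ}.

\begin{lemma}\label{lower}
Let $V$ be a vector space over any field $K$, with $k\ge 1$ alternating
forms, and let $j\ge 0$. Then $V$ has an isotropic subspace of
dimension $j+1$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\dim(V)\ge j(k+1)+1$.
\item[(ii)] $k$ is even and $\dim(V)\ge jk+1$.
\end{enumerate}
\end{lemma}

We argue by induction on $j$. When $j=0$ any line will do. For a
non-zero $\x\in V$ we put
\[\x^{\perp}:=\{\y\in V:\,\omega_1(\x,\y)=\ldots=\omega_k(\x,\y)=0\}.\]
This space contains $\x$, and the forms induce a system on the quotient
$V'=\x^{\perp}/K\x$. The inverse image of an isotropic subspace of $V'$
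of dimension $j$ is an isotropic subspace of $V$ of dimension $j+1$. It
is therefore enough to choose $\x$ so that the induction hypothesis
applies to $V'$. In case (i) any $\x$ is satisfactory, since
\[\dim(V')\ge\dim(V)-k-1\ge (j-1)(k+1)+1.\]

In case (ii) we first replace $V$ by a subspace of dimension exactly
$jk+1$. This number is odd, while the rank of $\omega_1$ is even. Hence
we can choose $\x\not=\mathbf{0}$ with $\omega_1(\x,\y)=0$ for all
$\y\in V$. Then $\x^{\perp}$ is defined by $k-1$ linear equations, so
that
\[\dim(V')\ge (jk+1)-(k-1)-1=(j-1)k+1,\]
and the lemma follows.
\bigskip

For groups we use the theorem of Schur \cite{schur}, which states that
a commutative algebra of complex $a\times a$ matrices has dimension at
most $\lfloor a^2/4\rfloor+1$. The same bound then holds for real
algebras of real matrices, by extension of scalars.

\begin{lemma}\label{meta}
A metabelian polycyclic group $G$ of Hirsch length $h$ has an abelian
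subgroup whose rank $a$ satisfies $h\le a+a^2/4$.
\end{lemma}

Let $A$ be maximal among the abelian subgroups containing $[G,G]$, and
let $a$ be its rank. Then $A$ is normal, and by maximality it is its
own centralizer. Thus the abelian group $G/A$ embeds in ${\rm Aut}(A)$.
Since $A$ is finitely generated, the action on $A$ modulo torsion gives
a homomorphism from ${\rm Aut}(A)$ to ${\rm GL}_a(\Z)$ with finite
kernel. The image $\Gamma$ of $G/A$ is therefore an abelian subgroup of
${\rm GL}_a(\Z)$ of rank $h-a$. If $a=0$ this forces $h=0$, and so we
may assume that $a\ge 1$.

The real linear span $B$ of $\Gamma$ is a commutative algebra
containing the scalar matrices. Its elements of determinant $\pm 1$
form an abelian Lie group $B_1$, and the unit group of $B$ is
$B_1\times\R_{>0}$. Hence
\[\dim(B_1)=\dim(B)-1\le a^2/4,\]
by Schur's theorem. Being a real algebraic set, $B_1$ has finitely many
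components. Thus a subgroup of finite index in $\Gamma$ lies in the
identity component, and is discrete there. Its inverse image in the
universal cover is a discrete subgroup of a real vector space of
dimension $\dim(B_1)$. It follows that $h-a\le\dim(B_1)\le a^2/4$, as
required.

\section{Hermitian Forms over Dihedral Fields}

From now on $K$ is a number field, with a fixed embedding
$K\subset\R$. We first construct the extension which we need.

\begin{lemma}\label{field}
For every $k\ge 1$ there is a Galois extension $M/K$ of degree $2k$,
contained in $\C$, whose group is generated by elements $\sigma$ and
$\tau$ with the following properties. The element $\sigma$ has order
$k$, the element $\tau$ has order 2 and is the restriction of complex
conjugation, and $\tau\sigma\tau=\sigma^{-1}$.
\end{lemma}

We use a ring class field of $F=\Q(\sqrt{-2})$. This field has class
number 1, and the only units in its ring of integers $\mathcal{O}$ are
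$\pm 1$. By Dirichlet's theorem there is a prime $p\equiv-1\pmod{8k}$
which is unramified in $K$. Since $p\equiv 7\pmod{8}$ it is inert in
$F$. Let $H\subset\C$ be the ring class field of the order
$\Z+p\mathcal{O}$. We require the following standard facts, for which
see Cox \cite[\S 7D, \S 9A and Lemma 9.3]{cox}. The extension $H/F$ is
abelian and unramified outside $p$, with group
\[(\mathcal{O}/p\mathcal{O})^{\times}/(\Z/p\Z)^{\times}.\]
Moreover $H$ is Galois over $\Q$, and complex conjugation acts on
$\Gal(H/F)$ by inversion.

Since $p$ is inert the displayed group is cyclic of order $p+1$, which
is a multiple of $k$. There is thus a unique field $M_0$ between $F$
and $H$ with $[M_0:F]=k$. It is Galois over $\Q$, and it has all the
properties required in the case $K=\Q$, with $\sigma$ a generator of
$\Gal(M_0/F)$.

In general we set $K_0=K\cap M_0$. The extension $K_0F/F$ is abelian
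and unramified outside $p$, because it lies in $H$. It is also
unramified at $p$, because $p$ is unramified in $K_0$. As $F$ has class
number 1 we conclude that $K_0\subseteq F$. However $K_0$ is real, and
so $K_0=\Q$. If we take $M=KM_0$ it follows that restriction is an
isomorphism from $\Gal(M/K)$ to $\Gal(M_0/\Q)$. Complex conjugation
fixes $K$ and preserves $M_0$, so that it defines an element of
$\Gal(M/K)$, corresponding to complex conjugation on $M_0$. This proves
the lemma.
\bigskip

We now set $\rho=\tau\sigma$. Then $\rho$ has order 2, and $\rho$ and
$\tau$ generate $\Gal(M/K)$. We define
\[L:=\{x\in M:\,\rho(x)=x\}\;\;\;\mbox{and}\;\;\;
M^{-}:=\{z\in M:\,\overline{z}=-z\}.\]
Each of these has dimension $k$ over $K$. For a positive integer $j$ we
equip $M^j\subset\C^j$ with the usual Hermitian form
\[\langle\x,\y\rangle:=x_1\overline{y_1}+\ldots+x_j\overline{y_j},\]
and we put
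\begin{equation}\label{Om}
\Omega(\x,\y):=\langle\x,\y\rangle-\langle\y,\x\rangle
\qquad(\x,\y\in L^j).
\end{equation}
Since $K$ is real, $\Omega$ is $K$-bilinear. It is alternating, and its
values lie in $M^{-}$. Thus $\Omega$ is a system of $k$ alternating
forms on the space $L^j$, which has dimension $jk$ over $K$. The key
result is the following.

\begin{lemma}\label{key}
Let $\w_1,\ldots,\w_m\in L^j$ be linearly independent over $K$, and
suppose that $\Omega(\w_a,\w_b)=0$ for all $a$ and $b$. Then
$\w_1,\ldots,\w_m$ are linearly independent over $M$. In particular
$m\le j$.
\end{lemma}

For the proof we consider the $M$-vector space of relations
\[R:=\{\bc\in M^m:\,c_1\w_1+\ldots+c_m\w_m=\mathbf{0}\},\]
and let $\Gal(M/K)$ act on $M^m$ coordinatewise. The vectors $\w_a$ are
fixed by $\rho$, and hence $\rho$ preserves $R$.

We claim that $\tau$ also preserves $R$. The numbers
$g_{ab}=\langle\w_a,\w_b\rangle$ satisfy
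\[g_{ab}-\overline{g_{ab}}=\Omega(\w_a,\w_b)=0,\]
and so they are real. Given $\bc\in M^m$ we write $\x=\sum_a c_a\w_a$
and $\y=\sum_a\overline{c_a}\w_a$. Then
\[\langle\y,\y\rangle=\sum_{a,b}\overline{c_a}\,c_b\,g_{ab}
=\overline{\sum_{a,b}c_a\,\overline{c_b}\,g_{ab}}
=\overline{\langle\x,\x\rangle}.\]
If $\bc\in R$ then $\x=\mathbf{0}$, whence $\langle\y,\y\rangle=0$. The
Hermitian form is positive definite, and therefore $\y=\mathbf{0}$.
Thus $\tau(\bc)\in R$, as claimed.

Since $\rho$ and $\tau$ generate $\Gal(M/K)$, the whole group preserves
$R$. Suppose now that $R$ contains a vector $\bc$ with $c_a\not=0$ for
some index $a$. After rescaling we may take $c_a=1$. The sum of the
conjugates of $\bc$ is
\[\big(\Tr_{M/K}(c_1),\ldots,\Tr_{M/K}(c_m)\big).\]
This vector lies in $R\cap K^m$, and its $a$-th coordinate is
$2k\not=0$. That contradicts the independence of the $\w_a$ over $K$.
Hence $R=\{\mathbf{0}\}$, and the lemma is proved.
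\bigskip

When $k=3$ one can do better by means of the familiar quaternionic
example. We include the short verification.

\begin{lemma}\label{quat}
We have $d(K,4j,3)\le j$ for every $j\ge 1$.
\end{lemma}

Let $D$ be the algebra of Hamilton quaternions with coefficients in
$K$, which is a division algebra since $K\subset\R$. On $D^j$ we put
$\phi(\x,\y)=\sum_i\overline{x_i}y_i$, where the bar now denotes
quaternion conjugation. Then $\phi(\x,\y)-\phi(\y,\x)$ is an
alternating $K$-bilinear map into the 3-dimensional space of pure
quaternions. If $\w_1,\ldots,\w_m$ is a $K$-basis for an isotropic
subspace, the entries $g_{ab}=\phi(\w_a,\w_b)$ lie in $K$. The matrix
$(g_{ab})$ is nonsingular, because $\phi(\x,\x)>0$ for
$\x\not=\mathbf{0}$. A relation $\sum_b\w_bc_b=\mathbf{0}$ with
$c_b\in D$ gives $\sum_b g_{ab}c_b=0$ for each $a$, and hence all the
$c_b$ vanish. Thus the $\w_a$ are independent in the right $D$-vector
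space $D^j$, and $m\le j$.

\section{Completion of the Argument}

We can now prove Theorem \ref{main}. Let $j=\lceil n/k\rceil$, so that
$n\le jk$. By Lemma \ref{key} the system (\ref{Om}) has no isotropic
subspace of dimension $j+1$, and hence
\[d(K,n,k)\le d(K,jk,k)\le j.\]
This is the upper bound, for all $k$. We also have $n\ge (j-1)k+1$, so
that if $k$ is even part (ii) of Lemma \ref{lower} yields
$d(K,n,k)\ge j$. In the same way part (i) yields (\ref{greedy}) for
every $k$. When $k=3$ Lemma \ref{quat} gives
$d(K,n,3)\le\lceil n/4\rceil$, and when $k=1$ a nondegenerate form on
$K^{2\lceil n/2\rceil}$ gives $d(K,n,1)\le\lceil n/2\rceil$. The
theorem follows.
\bigskip

Next we prove Theorem \ref{groups}. The inequality of Lemma \ref{meta}
may be written as $(a+2)^2\ge 4(h+1)$, which gives part (ii). For part
(i) the group $\Z$ deals with $h=1$, and we therefore suppose that
$h\ge 2$. We set
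\[s=\lceil 2\sqrt{h}\,\rceil,\;\;\; k=\lfloor s/2\rfloor,\;\;\;
j=\lceil s/2\rceil-1,\;\;\; n=h-k.\]
Then $1\le k<\sqrt{h}+1/2<h$, so that $n\ge 1$. Moreover
$k(j+1)=\lfloor s^2/4\rfloor\ge h$, so that $n\le jk$. By Theorem
\ref{main} there is a system $\bom=(\omega_1,\ldots,\omega_k)$ on
$\Q^n$ whose isotropic subspaces have dimension at most $j$. After
clearing denominators we may suppose that its coefficients are
integers.

Let $G$ be the set $\Z^n\times\Z^k$, with the multiplication
\[(\x,\z)(\x',\z'):=\big(\x+\x',\,\z+\z'+\bom(\x,\x')\big).\]
Since $\bom$ is bilinear this makes $G$ a central extension of $\Z^n$
by $\Z^k$. Thus $G$ is finitely generated, torsion-free and nilpotent
of class at most two, with Hirsch length $n+k=h$. Two elements
$(\x,\z)$ and $(\x',\z')$ commute precisely when
$2\bom(\x,\x')=\mathbf{0}$. If $A$ is an abelian subgroup, its image in
$\Z^n$ therefore spans an isotropic subspace of $\Q^n$, and so has rank
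at most $j$. The kernel of the projection has rank at most $k$. Hence
the rank of $A$ is at most $j+k=s-1$, which establishes part (i).
\bigskip

It remains to justify the remark made in the introduction about the
completions of $\Q$.

\begin{lemma}\label{local}
Let $K=\Q$. The system (\ref{Om}), in $n=jk$ variables, has an
isotropic subspace of dimension at least $k(j-4)/2$ over every field
$\Q_{\ell}$, and one of dimension $2j\lfloor(k-1)/4\rfloor$ over $\R$.
\end{lemma}

A quadratic form in at least 5 variables over $\Q_{\ell}$ has a
non-trivial zero. By splitting off hyperbolic planes we obtain a
subspace $U\subseteq\Q_{\ell}^j$, of dimension at least $(j-4)/2$, on
which the scalar product $\bu\cdot\bu'$ vanishes identically. We
identify $L^j\otimes_{\Q}\Q_{\ell}$ with $L\otimes_{\Q}\Q_{\ell}^j$.
Then
\[\Omega(\lambda\otimes\bu,\,\mu\otimes\bu')
=(\lambda\overline{\mu}-\mu\overline{\lambda})\otimes(\bu\cdot\bu')\]
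for $\lambda,\mu\in L$. Hence $L\otimes_{\Q}U$ is isotropic, and this
gives the first assertion.

For the real place we note that $\overline{x}=\sigma(x)$ for $x\in L$,
and that the embeddings of $L$ in $\C$ are the restrictions of the
$\sigma^a$, for $a\in\Z/k\Z$. If we write $\x_a=\sigma^a(\x)$ then
$L^j\otimes_{\Q}\R$ becomes the space of families $(\x_a)$ of vectors
in $\C^j$ such that $\overline{\x_a}=\x_{1-a}$ for all $a$. The
coordinates of $\Omega$ are complex linear combinations of its Galois
conjugates, and up to sign these conjugates are the forms
\[\x_a\cdot\y_{a+1}-\y_a\cdot\x_{a+1}\qquad(a\in\Z/k\Z).\]
Let $t=\lfloor(k-1)/4\rfloor$ and
\[S=\{2,4,\ldots,2t\}\cup\{-1,-3,\ldots,1-2t\}.\]
Distinct members of $S$ differ by at least 2 and at most
$4t-1\le k-2$. Thus $S$ represents $2t$ classes modulo $k$, no two of
which are adjacent. Moreover $S$ is preserved by $a\mapsto 1-a$. The
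families for which $\x_a=\mathbf{0}$ outside these classes therefore
form a real subspace of dimension $2tj$, and all the displayed forms
vanish on it. This completes the proof.

\end{document}
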